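\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Standing waves without the Conley index]
{Standing waves and connecting orbits for Kato--Rellich potentials
without the Conley index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of \'Cwiszewski and Kokocki on standing
waves for Schr\"odinger equations with Kato--Rellich potentials, including the
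existence of connecting orbits of the associated parabolic equation. The
non-resonant, Landesman--Lazer and sign conditions all imply, by Fatou's lemma,
the same inequality for the derivative of the energy. This inequality gives both
the a priori bounds and the homology of a low sublevel set, and a linking
argument then produces the orbit. No index theory is used and the equation is
never deformed.
\end{abstract}

\maketitle

\section{Introduction}

The profile $u$ of a standing wave $\psi(x,t)=e^{-i\lambda t}u(x)$ of a
nonlinear Schr\"odinger equation satisfies an elliptic equation
\[
-\Delta u+V(x)u-\lambda u=f(x,u),\quad x\in\R^N, \tag*{$(E)_\lambda$}
\]
and so it is an equilibrium of
\[
u_t=\Delta u-V(x)u+\lambda u+f(x,u). \tag*{$(P)_\lambda$}
\]
On bounded domains, Amann and Zehnder \cite{AZ} showed that a difference between
the Morse indices at zero and at infinity forces a nonzero solution, and
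Rybakowski's theory \cite{Ry} adds an orbit connecting such a solution with zero.
Prizzi \cite{Pr} carried this over to $\R^N$ in the absence of resonance.
\'Cwiszewski and Kokocki \cite{CK} weakened his hypotheses and, building on
\cite{CKr}, treated resonance. Their later paper \cite{CK2} concerns Kato class
potentials, under different conditions on $f$. All these works use the Conley
index. Our purpose is to prove the theorems of \cite{CK} by a direct argument.

We keep the setting of \cite{CK}. Let $W=W_\infty+W_0$ with
$W_\infty\in L^\infty(\R^N)$, $W_0\in L^p(\R^N)$ and $p<\infty$. We consider two
ranges of exponents:
\begin{itemize}
\item[$(KR)$] $p\ge2$ for $N\le3$, and $p>N/2$ for $N\ge4$;
\item[$(PT)$] $p\ge2$ for $N=1$, $p>2$ for $N=2$, and $p\ge N$ for $N\ge3$.
\end{itemize}
Note that $(PT)$ implies $(KR)$. In the whole paper $V$ satisfies $(KR)$ and
$f:\R^N\times\R\to\R$ satisfies
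\begin{itemize}
\item[$(f1)$] $f(\cdot,s)$ is measurable for each $s$, and
$f(\cdot,0)\in L^2(\R^N)$;
\item[$(f2)$] $|f(x,s)-f(x,s')|\le l(x)|s-s'|$ for some $l$ satisfying $(PT)$.
\end{itemize}
Pointwise conditions are understood for a.e.\ $x$ and all $s,s'\in\R$. Two more
conditions are imposed only where stated:
\begin{itemize}
\item[$(f3)$] $sf(x,s)\le a(x)s^2$ for some $a$ satisfying $(KR)$;
\item[$(f1)'$] $|f(x,s)|\le m(x)$ for some $m\in L^2(\R^N)$.
\end{itemize}
By continuity in $s$, condition $(f3)$ forces $f(x,0)=0$. Put
$\varrho(W_\infty):=\lim_{R\to\infty}\essinf_{|x|>R}W_\infty(x)$. For
$\lambda<\varrho(W_\infty)$ let $d^-(W,\lambda)$ be the number of eigenvalues of
$-\Delta+W$ below $\lambda$, counted with multiplicity. This number is finite.

By a \emph{connecting orbit} we mean a bounded solution $u:\R\to H^1(\R^N)$ of
$(P)_\lambda$ for which there is a nonzero solution $\bar u\in H^2(\R^N)$ of
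$(E)_\lambda$ with one of the following properties: $u(t)\to0$ as $t\to+\infty$
and $\bar u$ lies in the $\alpha$-limit set of $u$; or $u(t)\to0$ as
$t\to-\infty$ and $\bar u$ lies in the $\omega$-limit set of $u$. All limits are
taken in $H^1(\R^N)$. The non-resonant result is the following.

\begin{theorem}[{\cite[Th.~1.1]{CK}}]\label{T1}
Suppose that $(f3)$ holds and that
\[
\lim_{s\to0}\frac{f(x,s)}{s}=\alpha(x),\qquad
\lim_{|s|\to\infty}\frac{f(x,s)}{s}=\omega(x),
\]
where $\alpha$ and $\omega$ satisfy $(PT)$. Let
$\lambda<\min\{\varrho(V_\infty-a_\infty),\varrho(V_\infty-\alpha_\infty),
\varrho(V_\infty-\omega_\infty)\}$ and
\[
\lambda\notin\sigma(-\Delta+V-\alpha)\cup\sigma(-\Delta+V-\omega),\qquad
d^-(V-\alpha,\lambda)\ne d^-(V-\omega,\lambda).
\]
Then there is a connecting orbit, and in particular a nonzero solution of
$(E)_\lambda$. The solutions of $(E)_\lambda$ form a bounded subset of
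$H^1(\R^N)$.
\end{theorem}

At resonance one uses the Landesman--Lazer and sign conditions:
\begin{itemize}
\item[$(LL)_+$] $\liminf_{s\to+\infty}f(x,s)\ge0\ge\limsup_{s\to-\infty}f(x,s)$,
and on some set of positive measure both inequalities are strict;
\item[$(SR)_+$] $sf(x,s)\ge0$, and $\liminf_{|s|\to\infty}sf(x,s)>0$ on some set
of positive measure.
\end{itemize}
Conditions $(LL)_-$ and $(SR)_-$ mean that $-f$ satisfies $(LL)_+$ and $(SR)_+$,
respectively.

\begin{theorem}[{\cite[Th.~1.2]{CK}}]\label{T2}
Let $\lambda<\varrho(V_\infty)$ be an eigenvalue of $-\Delta+V$. Suppose that
$(f1)'$ and one of the four conditions $(LL)_\pm$, $(SR)_\pm$ hold. Then the set
of solutions $u\in H^2(\R^N)$ of $(E)_\lambda$ is nonempty and bounded.
\end{theorem}

\begin{theorem}[{\cite[Th.~1.3]{CK}}]\label{T3}
In the situation of Theorem \ref{T2} put
\begin{equation}\label{d}
d:=\begin{cases}
d^-(V,\lambda)+\dim\Ker(-\Delta+V-\lambda)&\text{under $(LL)_+$ or $(SR)_+$},\\
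d^-(V,\lambda)&\text{under $(LL)_-$ or $(SR)_-$}.
\end{cases}
\end{equation}
Suppose also that $(f3)$ holds, that $f(x,s)/s\to\alpha(x)$ as $s\to0$ with
$\alpha$ satisfying $(PT)$, that
$\lambda<\min\{\varrho(V_\infty-a_\infty),\varrho(V_\infty-\alpha_\infty)\}$,
and that
\begin{equation}\label{nd}
\lambda\notin\sigma(-\Delta+V-\alpha).
\end{equation}
If $d^-(V-\alpha,\lambda)\ne d$, then there is a connecting orbit.
\end{theorem}

\noindent Condition \eqref{nd} is not printed in \cite[Th.~1.3]{CK}, but the
proof given there uses it, through \cite[Th.~5.1(i)]{CK}. Without it the
statement is false, as we show in Remark \ref{example}.

We derive all three theorems from one inequality for the energy $\E$. Roughly, it
reads $\E'(u)(u-2Pu)>0$, where $P$ is a spectral projection of finite rank. It
holds near infinity and, with another projection, near zero. Near infinity it
says that $\E$ decreases along an explicit linear flow, and this identifies the
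homology of a low sublevel set. It also bounds the orbits of $(P)_\lambda$ in
terms of their energy. If the two projections have different ranks, a small disc
through zero can be closed up to a cycle of nonpositive energy, and linking
yields the orbit. In this way we dispense with the construction of the index,
with its continuation, product and irreducibility theorems, and with the three
homotopies of semiflows in \cite{CK}, each of which needs its own estimates for
full solutions. From outside we use only elementary singular homology, standard
facts on Schr\"odinger operators and semilinear parabolic equations and, at
resonance, unique continuation, on which \cite{CK} relies as well.

The tools have well-known origins. Closing up a disc is the idea of local
linking, due to Liu and Li; see \cite{BN,LW}. The proof of Theorem \ref{T2} is a
form of Rabinowitz's saddle point argument \cite{Ra}. Low sublevel sets and angle
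conditions at infinity were studied by Bartsch and Li \cite{BL}, and the
logarithmic estimate in Lemma \ref{bound} is the one that accompanies Cerami's
condition \cite{BBF}. Linking was used in place of the Conley index to find
invariant sets of semiflows by Li, Shi and Song \cite{LSS}. For compactness we
keep, for a single semiflow, the tail estimate of Wang \cite{Wa} that is used in
\cite{Pr,CK}. Fatou's lemma plays its customary role in Landesman--Lazer
problems; compare \cite[Lem.~5.2]{CKr}.

Sections 2 and 3 collect the topological and spectral facts. In Section 4 we
obtain solutions and connecting orbits from the inequality. It is verified in
Section 5 without resonance and in Section 6 at resonance.

\section{Preliminaries on linking}

We write $H:=H^1(\R^N)$ and denote its norm by $\|\cdot\|$. The norm and scalar
product of $L^2(\R^N)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. For a
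subspace $Y\subset H$, the closed ball and the sphere of radius $r$ about $0$ in
$Y$ are $B_Y(r)$ and $S_Y(r)$. A \emph{projection} will always be the
$L^2$-orthogonal projection $P$ onto a finite-dimensional subspace of $H$. Such a
$P$ is a compact operator on $H$, and $\|u-2Pu\|_2=\|u\|_2$.

We use reduced singular homology, that is, the homology of the augmented chain
complex \cite[Ch.~2]{Ha}. With the convention $S^{-1}=\emptyset$ we have
$\widetilde H_j(S^n)\ne0$ exactly when $j=n$, for all $j,n\ge-1$. Projections of
rank zero therefore need no separate treatment. Recall that every chain has
compact support.

\begin{lemma}\label{link}
Let $Q$ be a projection of rank $k$, $Y:=QH$, $Z:=(I-Q)H$ and $r>0$. Let $\zeta$
be a $(k-1)$-cycle in $Y\setminus\{0\}$ that does not bound there. If $D$ is a
chain in $Y$, $D'$ is a chain in $H\setminus B_Z(r)$ and
$\partial D=\partial D'=\zeta$, then the cycle $D-D'$ does not bound in
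$H\setminus S_Z(r)$.
\end{lemma}

\begin{proof}
The set $H\setminus S_Z(r)$ is the union of the open sets
$O:=\{\|u-Qu\|<r\}$ and $O':=H\setminus B_Z(r)$, which carry $D$ and $D'$,
respectively. The Mayer--Vietoris boundary map sends $[D-D']$ to
$[\zeta]\in\widetilde H_{k-1}(O\cap O')$. This class is nonzero, because $Q$
retracts $O\cap O'$ onto $Y\setminus\{0\}$.
\end{proof}

\section{Properties of the Schr\"odinger operator}

Let $W$ be the sum of a bounded function $W_\infty$ and finitely many $L^p$
functions with exponents as in $(KR)$. By the theorems of Kato--Rellich, Weyl and
Persson \cite[Ch.~13, 14]{HS}, the operator $-\Delta+W-\lambda$ is self-adjoint
on $H^2(\R^N)$ and bounded below, and its essential spectrum lies in
$[\varrho(W_\infty)-\lambda,\infty)$. Its form is
\[
q_W(u,v):=\int\nabla u\cdot\nabla v+(W-\lambda)uv\,dx,\qquad u,v\in H,
\]
and $q_W(u,u)+C\|u\|_2^2$ is equivalent to $\|u\|^2$ for large $C$. Suppose that
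$\lambda<\varrho(W_\infty)$, and write $u=u_-+u_0+u_+$ according to the negative,
zero and positive parts of the spectrum. The first two components range over
finite-dimensional spaces, and $|\mu|/(1+|\mu|)$ is bounded away from zero on the
nonzero spectrum. So the spectral theorem gives $\gamma>0$ with
\begin{equation}\label{gap}
q_W(u,u_+-u_-)\ge\gamma\|u_++u_-\|^2,\qquad u\in H.
\end{equation}
We put $A:=-\Delta+V-\lambda$ and $q:=q_V$.

We shall need unique continuation: \emph{if $N\ge3$, $W\in L^{N/2}_{loc}(\R^N)$,
and a solution $\varphi\in H^2_{loc}(\R^N)$ of $\Delta\varphi=W\varphi$ vanishes
on a set of positive measure, then $\varphi=0$} (\cite[Prop.~3]{dFG} together
with \cite{JK}). Consequently
\begin{equation}\label{ucp}
\text{every }\varphi\in\Ker A\setminus\{0\}\text{ is nonzero almost everywhere.}
\end{equation}
For $N\le2$ this follows by viewing $\varphi$ and $V\in L^2_{loc}$ as functions
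on $\R^3$.

Finally, under the hypotheses of each of Theorems \ref{T1}--\ref{T3} we have
\begin{equation}\label{diss}
(V(x)-\lambda)s^2-sf(x,s)\ge(\delta-U(x))s^2-m(x)|s|,
\end{equation}
where $0<\delta\le1$, $0\le m\in L^2(\R^N)$, and $U$ is a finite sum of
nonnegative $L^p$ functions with exponents as in $(KR)$. Indeed, suppose that
$(f3)$ holds and $\lambda<\varrho(V_\infty-a_\infty)$. Choose $\delta$ so that
$V_\infty-a_\infty-\lambda\ge\delta$ outside a ball $B$, and take $m=0$ and
$U=|V_0|+|a_0|+C\mathbf 1_B$ with $C$ large. If $(f1)'$ holds and
$\lambda<\varrho(V_\infty)$, do the same with $a=0$ and with $m$ from $(f1)'$.

For $p$ as in $(KR)$ the Sobolev inequality gives
$\|u^2\|_{L^{p'}}\le C\|u\|^2$, where $1<p'<\infty$ is the conjugate exponent. A
bounded sequence in $L^{p'}$ that converges a.e.\ also converges weakly. Hence
\begin{align}
&\textstyle\int_{|x|>j}Uu^2\,dx\to0\ \text{ as }j\to\infty,
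\text{ uniformly on bounded subsets of }H,\label{U1}\\
&\textstyle\int Uv_n^2\,dx\to\int Uv^2\,dx\ \text{ if $(v_n)$ is bounded in $H$
and $v_n\to v$ a.e.}\label{U2}
\end{align}

\section{Semiflow and connecting orbits}

Put $F(u):=f(\cdot,u)$. By $(PT)$ and the H\"older and Sobolev inequalities,
$\|lu\|_2\le C\|u\|$. Thus $F:H\to L^2(\R^N)$ is Lipschitz. It follows that the
energy
\[
\E(u):=\frac12q(u,u)-\int\!\!\int_0^{u(x)}f(x,s)\,ds\,dx
\]
is of class $C^1$ and bounded on bounded sets, and that
$\E'(u)v=q(u,v)-\langle F(u),v\rangle$. The double integral is at most
$C(1+\|u\|)\|u\|_2$ in absolute value, so
\begin{equation}\label{coer}
\|u\|^2\le C\big(1+|\E(u)|+\|u\|_2^2\big).
\end{equation}

Since $A$ is self-adjoint and bounded below with form domain $H$, and $F$ is
Lipschitz, the equation $\dot u=-Au+F(u)$ defines a continuous semiflow
$\Phi:[0,\infty)\times H\to H$. For $t>0$ its solutions take values in
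$H^2(\R^N)$ and are $C^1$ as maps into $H$ \cite[Sec.~3.3--3.5]{He}. Solutions
will be extended forward in time without comment. The equilibria are the
solutions of $(E)_\lambda$ in $H^2(\R^N)$, and along any solution
\begin{equation}\label{grad}
\E'(u)v=-\langle\dot u,v\rangle\quad(v\in H),\qquad
\frac{d}{dt}\E(u)=-\|\dot u\|_2^2 .
\end{equation}
By Duhamel's formula, $y(t):=\|\Phi_tu-\Phi_tv\|$ satisfies
$y(t)\le Ct^{-1/2}\|u-v\|_2+C\int_0^t(t-s)^{-1/2}y(s)\,ds$ on $(0,1]$. The
singular Gronwall inequality \cite[Sec.~1.2.1, 7.1]{He} then gives
\begin{equation}\label{smooth}
\|\Phi_1u-\Phi_1v\|\le C\|u-v\|_2 .
\end{equation}

The inequality announced in the introduction takes the following two forms.
\begin{itemize}
\item[$(I_\infty)$] There are a projection $P$ of rank $d$ and $c,R>0$ such that
$\E'(u)(u-2Pu)\ge c$ for $\|u\|\ge R$.
\item[$(I_0)$] $F(0)=0$, and there are a projection $Q$ of rank $k$ and $r_0>0$
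such that $\E'(u)(u-2Qu)>0$ for $0<\|u\|\le r_0$.
\end{itemize}

\begin{theorem}\label{main}
Assume \eqref{diss} and $(I_\infty)$.
\begin{itemize}
\item[(i)] The set of solutions of $(E)_\lambda$ is nonempty and bounded in
$H^2(\R^N)$.
\item[(ii)] If moreover $(I_0)$ holds with $k\ne d$, then there is a connecting
orbit.
\end{itemize}
\end{theorem}

We assume \eqref{diss} and $(I_\infty)$ for the rest of this section.

\begin{lemma}\label{bound}
For every $M$ there is $K$ with the following property. If a solution $u$
satisfies $|\E(u)|\le M$ on an interval and $\|u\|\le M$ at one point of it, then
$\|u\|\le K$ on that interval.
\end{lemma}

\begin{proof}
Whenever $\|u\|_2\ge R$, condition $(I_\infty)$ and \eqref{grad} give
$c\le\|\dot u\|_2\|u-2Pu\|_2=\|\dot u\|_2\|u\|_2$, and so
\[
\Big|\frac{d}{dt}\log\|u\|_2\Big|\le\frac{\|\dot u\|_2}{\|u\|_2}
\le\frac{\|\dot u\|_2^2}{c}=-\frac1c\,\frac{d}{dt}\E(u).
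\]
Thus $\|u\|_2\le\max\{M,R\}e^{2M/c}$ on the interval. Now apply \eqref{coer}.
\end{proof}

\begin{lemma}\label{comp}
{\rm(a)} Let $t_n\to\infty$, and let $u_n$ be solutions with $\|u_n\|\le K$ on
$[-t_n,0]$. Then a subsequence converges in $H$, locally uniformly on $\R$, to a
solution $u:\R\to H$.

{\rm(b)} Let a solution $u$ be bounded as $t\to+\infty$. Then every sequence
$s_n\to+\infty$ has a subsequence along which $u(s_n)$ converges in $H$ to an
equilibrium. The same holds at $-\infty$.
\end{lemma}

\begin{proof}
(a) Let $\phi:\R^N\to[0,1]$ be smooth, equal to $0$ for $|x|\le1$ and to $1$ for
$|x|\ge2$. Put $\phi_j:=\phi(\cdot/j)$. On $(-t_n,0]$ we obtain from \eqref{grad}
and \eqref{diss}
\[
\frac12\frac{d}{dt}\int\phi_ju_n^2\,dx=-\E'(u_n)(\phi_ju_n)
\le-\delta\int\phi_ju_n^2\,dx+\frac{CK^2}{j}
+\int_{|x|>j}\big(Uu_n^2+m|u_n|\big)\,dx .
\]
By \eqref{U1}, the last two terms are together bounded by numbers $\ve_j\to0$
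that do not depend on $n$ or $t$. Hence
$\int\phi_ju_n(t)^2\,dx\le K^2e^{-2\delta(t+t_n)}+\ve_j/\delta$. With Rellich's
theorem this shows that $(u_n(t))$ is relatively compact in $L^2(\R^N)$ for each
$t\le0$. Using this at time $t-1$, together with \eqref{smooth}, we see that
$(u_n(t))$ is relatively compact in $H$. Choose a diagonal subsequence that
converges at all negative integers. The claim follows from the continuity of
$\Phi$.

(b) Apply (a) to $u(s_n+\cdot)$. The function $\E(u(t))$ is monotone, so the
limit solution has constant energy. By \eqref{grad} it is an equilibrium.
\end{proof}

\begin{lemma}\label{top}
Let $b:=\inf_{\|u\|\le R}\E(u)\in(-\infty,0]$. The set $\{\E<b\}$ has the
homology of $S^{d-1}$.
\end{lemma}

\begin{proof}
The set $\Omega:=\{u\in H\mid Pu\ne0\}$ is homotopy equivalent to $S^{d-1}$ and
is invariant under the linear flow $L_tu:=e^tPu+e^{-t}(u-Pu)$. The generator of
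this flow is $2P-I$, so $(I_\infty)$ says that
\[
\frac{d}{dt}\E(L_tu)\le-c\quad\text{whenever }\|L_tu\|\ge R.
\]
The set $\{\E<b\}$ misses $B_H(R)$, hence $L_t$ maps it into itself for $t\ge0$.
It is therefore contained in $\Omega$, because $Pu=0$ implies $L_tu\to0$. On a
compact subset of $\Omega$ we have $\|L_tu\|\ge e^t\|Pu\|_2\ge R$ from some time
on, so $\E(L_tu)\to-\infty$ uniformly there. Thus $L_t$ deforms every chain of
$\Omega$ into $\{\E<b\}$ while preserving both sets, and the inclusion
$\{\E<b\}\subset\Omega$ induces an isomorphism in homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use two consequences of \eqref{grad}. First, a cycle $z$ in a sublevel set of
$\E$ is homologous in that set to $\Phi_tz$. Second, if every orbit starting in a
given compact set enters $\{\E<b\}$, then a single $\Phi_T$ maps the compact set
into $\{\E<b\}$, because the open sets $\Phi_t^{-1}\{\E<b\}$ increase with $t$.

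\smallskip
(i) By $(I_\infty)$ all equilibria lie in $B_H(R)$. Since they satisfy $Au=F(u)$,
they are bounded in $H^2(\R^N)$. By Lemma \ref{top} there is a cycle $z$ in
$\{\E<b\}$ that does not bound there. Write $z=\partial G$ with a chain $G$ in
$H$. Then no $\Phi_TG$ lies in $\{\E<b\}$, so some forward orbit satisfies
$\E\ge b$ for all times. This orbit is bounded by Lemma \ref{bound}, and Lemma
\ref{comp}(b) gives an equilibrium.

\smallskip
(ii) Put $Y:=QH$ and $Z:=(I-Q)H$. By $(I_0)$, zero is the only equilibrium in
$B_H(r_0)$. Integrating $(I_0)$ along rays, we also get
\begin{equation}\label{loc}
\E<0\ \text{ on }B_Y(r_0)\setminus\{0\},\qquad
\E>0\ \text{ on }B_Z(r_0)\setminus\{0\}.
\end{equation}

\emph{Step 1. There is $K$ for which one of the following holds:}
\begin{itemize}
\item[(F)] \emph{for each $r\in(0,r_0)$ some solution $u:[0,\infty)\to B_H(K)$
has $u(0)\in S_Y(r)$;}
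\item[(B)] \emph{for each $r\in(0,r_0)$ some solution $u:(-\infty,0]\to B_H(K)$
has $u(0)\in S_Z(r)$.}
\end{itemize}
If each of the spheres $S_Y(r)$ contains a point whose forward orbit stays in
$\{\E\ge b\}$, then Lemma \ref{bound} gives (F). Otherwise there are
$r_1\in(0,r_0)$ and $T$ with $\Phi_T(S_Y(r_1))\subset\{\E<b\}$. Let $\zeta$ be a
fundamental $(k-1)$-cycle of $S_Y(r_1)$, and write $\zeta=\partial D$ with $D$ in
$B_Y(r_1)$. Since $k\ne d$, Lemma \ref{top} shows that $\Phi_T\zeta$ bounds in
$\{\E<b\}$. As $\zeta$ is homologous to $\Phi_T\zeta$ in $\{\E<0\}$, there is a
chain $D'$ in $\{\E<0\}$ with $\partial D'=\zeta$. The cycle $z:=D-D'$ lies in
$\{\E\le0\}$. Write $z=\partial G$ with a chain $G$ in $H$, and let $M$ be an
upper bound for $\E$ on the support of $G$.

Fix $r\in(0,r_0)$. By \eqref{loc} and Lemma \ref{link}, $z$ does not bound in
$H\setminus S_Z(r)$. Neither does $\Phi_nz=\partial\Phi_nG$, which is homologous
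to $z$ in $\{\E\le0\}\subset H\setminus S_Z(r)$. Therefore $\Phi_nG$ meets
$S_Z(r)$ for every $n\ge1$. In other words, there are solutions $u_n$ on $[-n,0]$
with $u_n(0)\in S_Z(r)$ and $0<\E(u_n)\le M$. Lemma \ref{bound} bounds them by a
constant $K$ independent of $n$ and $r$, and Lemma \ref{comp}(a) gives (B).

\smallskip
\emph{Step 2. There is a bounded solution $u:\R\to H$ with $\|u(0)\|=r_0$ that
stays in $B_H(r_0)$ for all $t\le0$ or for all $t\ge0$.}

Take solutions $u_n$ from Step 1 with $u_n(0)\to0$. By Lemma \ref{comp}(b) and
\eqref{loc}, each $u_n$ accumulates at an equilibrium whose energy is negative in
case (F) and positive in case (B). This equilibrium lies outside $B_H(r_0)$. So
the half-line on which $u_n$ is given contains a time $\tau_n$ nearest to $0$
with $\|u_n(\tau_n)\|=r_0$.

In case (F) we have $\tau_n\to+\infty$, because $\Phi$ is continuous and $0$ is
an equilibrium. By Lemma \ref{comp}(a), a subsequence of $u_n(\tau_n+\cdot)$
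converges to a solution $u$, which has the required properties with $t\le0$.

In case (B) we may assume that $|\tau_n|\to\tau\in[0,\infty]$ and, by the same
lemma, that $u_n(\tau_n+\cdot)$ converges to a solution $u:\R\to H$. Then
$\|u(0)\|=r_0$, $\|u\|\le K$ on $(-\infty,0]$ and $\|u\|\le r_0$ on $[0,\tau)$.
If $\tau<\infty$, then $u(\tau)=\lim u_n(0)=0$, and so $u=0$ on $[\tau,\infty)$.
Hence $u$ has the required properties with $t\ge0$.

\smallskip
To conclude, recall that zero is the only equilibrium in $B_H(r_0)$. By Lemma
\ref{comp}(b), the solution from Step 2 tends to $0$ at one end of $\R$. It is
not constant, so by \eqref{grad} its energy has a nonzero limit at the other end.
There Lemma \ref{comp}(b) provides an equilibrium $\bar u$ in the limit set, and
$\bar u\ne0$ because $\E(\bar u)\ne0$.
\end{proof}

\section{The non-resonant case}

The next proposition treats zero and infinity at the same time.

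\begin{proposition}\label{nonres}
Assume $(f3)$ and $\lambda<\varrho(V_\infty-a_\infty)$. Let $\ell\in\{0,\infty\}$,
and suppose that $f(x,s)/s\to\beta(x)$ as $|s|\to\ell$, where $\beta$ satisfies
$(PT)$, $\lambda<\varrho(V_\infty-\beta_\infty)$ and $0\notin\sigma(A-\beta)$.
Let $P$ be the projection onto the negative spectral subspace of $A-\beta$, which
has rank $d^-(V-\beta,\lambda)$. Then
\[
\liminf_{\|u\|\to\ell}\frac{\E'(u)(u-2Pu)}{\|u\|^2}>0 .
\]
\end{proposition}

\begin{proof}
Choose $u_n\ne0$ with $t_n:=\|u_n\|\to\ell$ along which the quotient tends to its
lower limit. Put $v_n:=u_n/t_n$ and $g_n:=F(u_n)/t_n$. We may assume that
$v_n\to v$ weakly in $H$ and a.e. Then $g_n\to\beta v$ a.e.: where $v\ne0$ we
have $|u_n|\to\ell$, and where $v=0$ we use $|g_n|\le l|v_n|$. The latter bound
also shows that $(g_n)$ is bounded in $L^2(\R^N)$, so $g_n\to\beta v$ weakly in
$L^2(\R^N)$. The quotient at $u_n$ equals $I_n-2J_n$, where
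\[
I_n:=q(v_n,v_n)-\langle g_n,v_n\rangle,\qquad
J_n:=q(v_n,Pv_n)-\langle g_n,Pv_n\rangle .
\]
Since $Pv_n\to Pv$ in $H$, we have $J_n\to q_{V-\beta}(v,Pv)$. Next,
\[
I_n=\int\big(|\nabla v_n|^2+\delta v_n^2\big)\,dx
+\int\big[(V-\lambda-\delta+U)v_n^2-g_nv_n\big]\,dx-\int Uv_n^2\,dx .
\]
The square bracket is nonnegative by \eqref{diss}, which holds here with $m=0$,
and the last integral converges by \eqref{U2}. If $v=0$, it follows that
$\liminf(I_n-2J_n)\ge\delta$, because $\|v_n\|=1$. If $v\ne0$, we use weak lower
semicontinuity in the first integral and Fatou's lemma in the second. This gives
$\liminf I_n\ge q_{V-\beta}(v,v)$, and then, by \eqref{gap},
\[
\liminf(I_n-2J_n)\ge q_{V-\beta}(v,v-2Pv)\ge\gamma\|v\|^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{nonres} gives $(I_0)$ with $k=d^-(V-\alpha,\lambda)$ and
$(I_\infty)$ with $d=d^-(V-\omega,\lambda)$. Apply Theorem \ref{main}.
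\end{proof}

\section{The resonant case}

\begin{proposition}\label{res}
Under the hypotheses of Theorem \ref{T2}, condition $(I_\infty)$ holds with $d$
given by \eqref{d}.
\end{proposition}

\begin{proof}
Let $\pm$ be the sign in the assumed condition, so that $g:=\pm f$ satisfies
$(LL)_+$ or $(SR)_+$. Decompose $u=u_-+u_0+u_+$ with respect to $A$, and put
$w:=u_-+u_+$. Let $Pu:=u_-+u_0$ for the upper sign and $Pu:=u_-$ for the lower
sign. Then $P$ has rank $d$, and
\[
u-2Pu=u_+-u_-\mp u_0=\pm(2u_\pm-u).
\]
Insert the first expression into $q(u,\cdot)$ and the second into
$\langle F(u),\cdot\rangle$. Since $q(u,u_0)=0$ and $\|u_\pm\|_2\le\|w\|$, we get
from \eqref{gap} and Young's inequality
\begin{equation}\label{key}
\begin{aligned}
\E'(u)(u-2Pu)&\ge\gamma\|w\|^2-2\|g(\cdot,u)\|_2\|w\|+\int g(x,u)u\,dx\\
&\ge\frac\gamma2\|w\|^2+\int h(x,u)\,dx,
\end{aligned}
\end{equation}
where $h(x,s):=sg(x,s)-\frac2\gamma g(x,s)^2$.

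Suppose that $(I_\infty)$ fails for this $P$. Then there are $u_n$ with
$t_n:=\|u_n\|\to\infty$ and $\limsup\E'(u_n)(u_n-2Pu_n)\le0$. From \eqref{key}
and $|g|\le m$ we obtain
\begin{equation}\label{contra}
\limsup_{n\to\infty}\int h(x,u_n)\,dx\le0
\qquad\text{and}\qquad\|w_n\|^2\le C(1+t_n).
\end{equation}
In particular $w_n/t_n\to0$. Hence, along a subsequence, $u_n/t_n$ converges in
$H$ and a.e.\ to some $\varphi\in\Ker A$ with $\|\varphi\|=1$. By \eqref{ucp},
for a.e.\ $x$ the sequence $u_n(x)$ tends to $+\infty$ or to $-\infty$, according
to the sign of $\varphi(x)$.

Let $g$ satisfy $(SR)_+$. Then $h\ge-2m^2/\gamma\in L^1(\R^N)$. Moreover
$h=sg\cdot\big(1-2g/(\gamma s)\big)$, and the second factor tends to $1$ as
$|s|\to\infty$. By Fatou's lemma,
\[
\liminf_{n\to\infty}\int h(x,u_n)\,dx\ge\int\liminf_{|s|\to\infty}sg(x,s)\,dx>0 .
\]
Let $g$ satisfy $(LL)_+$. Then $\liminf g(x,u_n)\varphi$ is nonnegative a.e.\ and
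positive on a set of positive measure. Since $|g|\le m$, Fatou's lemma gives
\[
\liminf_{n\to\infty}\frac1{t_n}\int h(x,u_n)\,dx
=\liminf_{n\to\infty}\int g(x,u_n)\varphi\,dx>0 .
\]
Both conclusions contradict \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Proposition \ref{res} with Theorem \ref{main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Proposition \ref{res} gives $(I_\infty)$, and Proposition \ref{nonres} with
$\ell=0$ gives $(I_0)$ with $k=d^-(V-\alpha,\lambda)\ne d$. Apply Theorem
\ref{main}(ii).
\end{proof}

\begin{remark}\label{example}
Theorem \ref{T3} fails without \eqref{nd}. Let $\lambda<\varrho(V_\infty)$ be any
eigenvalue of $-\Delta+V$, let $\kappa$ be the distance from $0$ to
$\sigma(A)\setminus\{0\}$, and put
\[
f(x,s):=\frac\kappa2\,e^{-|x|}\frac{s^3}{1+|s|^3}.
\]
Conditions $(f1)$, $(f1)'$, $(f2)$, $(LL)_+$ and $(SR)_+$ hold, and so does
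$(f3)$ with $a=\frac\kappa2e^{-|x|}$ and $a_\infty=0$. Here $\alpha=0$, so
$d^-(V-\alpha,\lambda)<d$. Thus every hypothesis except \eqref{nd} is satisfied.
However, $f^2\le\frac\kappa2sf$, so any solution of $Au=F(u)$ obeys
\[
\|Au\|_2^2\le\frac\kappa2\langle Au,u\rangle\le\frac12\|Au\|_2^2 .
\]
Hence $F(u)=Au=0$, and therefore $u=0$.
\end{remark}

\end{document}
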